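\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cJ{\mathcal J}\def\cR{\mathcal R}
\def\M{\mathfrak M}\def\fm{\mathfrak m}\def\fq{\mathfrak q}\def\fs{\mathfrak s}
\def\os{\mathfrak{os}}
\def\be{\beta}\def\ga{\gamma}\def\io{\iota}\def\la{\lambda}\def\om{\omega}
\def\si{\sigma}\def\ep{\epsilon}\def\Om{\Omega}\def\prt{\partial}
\def\ev{\mathrm{ev}}\def\od{\mathrm{od}}\def\evb{\mathrm{evb}}\def\evi{\mathrm{evi}}
\def\pt{\mathrm{pt}}\def\PD{\mathrm{PD}}\def\Gr{\mathrm{Gr}}
\def\wt#1{\widetilde{#1}}\def\wh#1{\widehat{#1}}
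\def\lr#1{\langle{#1}\rangle}

\begin{document}

\title{Open GW-Invariants beyond Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The open Gromov-Witten invariants of Solomon-Tukachinsky, and their geometric
version due to Chen, are defined for Lagrangians with the homology of a sphere.
We define real-valued invariants for two larger classes of odd-dimensional
Lagrangians. The first consists of the null-homologous Lagrangians for which the
restriction from the ambient cohomology has the largest possible rank.
The second consists of the Lagrangians for which this restriction is onto outside
of one even degree. The boundary constraints may have any even dimension.
We correct the interior constraint along with the boundary one and obtain the
invariants from a Legendre transform of the superpotential.
The odd-dimensional real Grassmannians lie in the first class.
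Those which are not projective spaces have nonzero invariants,
but no point-like bounding chains.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Throughout this paper, $Y$ is a compact connected Lagrangian of odd dimension
$n\ge3$ in a compact connected symplectic manifold $(X,\om)$, and $\os$ is a
relative OSpin-structure on~$Y$ (an orientation and a relative Spin-structure).
Homology and cohomology have real coefficients unless indicated otherwise.
We write $[Y]\in H_n(X)$ for the class of~$Y$ and
$$I=\mathrm{Im}\big(\io^*\!:H^*(X)\longrightarrow H^*(Y)\big)$$
for the image of the restriction homomorphism.

Counts of $J$-holomorphic disks in $(X,Y)$ depend on~$J$, because disks break in
one-parameter families. K.~Fukaya~\cite{Fuk11} compensates for this with bounding
chains in Calabi-Yau threefolds. J.~Solomon and S.~Tukachinsky~\cite{ST2} obtain
invariants in higher dimensions from \textsf{point-like} bounding chains, which
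exist and are unique up to gauge equivalence if $Y$ is a real homology sphere.
X.~Chen~\cite{Chen} gives a version of their construction in terms of pseudocycles.
It applies over any commutative ring~$R$ if $Y$ is an $R$-homology sphere and
$(X,Y)$ satisfies a positivity condition.
A.~Hirschi and K.~Hugtenburg~\cite{HH} remove the regularity assumptions
of~\cite{ST2}, taking the bounding chain as an input.
E.~Kosloff and J.~Solomon~\cite{KS} treat even-dimensional homology spheres.

The assumption on the homology of $Y$ can be relaxed in the presence of an
anti-symplectic involution \cite{ST2,Chen}. For $n=3$, J.-Y.~Welschinger~\cite{Wel}
needs only the injectivity of $H_1(Y)\to H_1(X)$; see also~\cite{Chen2}.
The authors of~\cite{ST2} expect that it suffices for $\io^*$ to be onto in the
degrees $0<p<n$. The work closest to ours is~\cite{Tuk}, where S.~Tukachinsky treats
null-homologous Lagrangians under a surjectivity assumption on~$\io^*$.
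She classifies the bounding chains with a prescribed interior constraint by pairing
the open-closed map, corrected by a sphere count, with classes on~$X$.

We construct open GW-invariants whenever one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $[Y]=0$ and $\dim I=\frac12\dim H^*(Y)$;
\item\label{B} $\io^*$ is onto in every degree other than $n-1$
(and so $[Y]\neq0$).
\end{enumerate}
If $[Y]=0$, the Poincar\'e pairing of $Y$ vanishes on~$I$.
Thus, \ref{A} asks for the rank of $\io^*$ to be as large as possible.
These two conditions cover the homology spheres, the threefolds of~\cite{Wel} with
$R=\R$, and all Lagrangians with the surjectivity property suggested in~\cite{ST2}.
They also cover the odd-dimensional real Grassmannians.
By Proposition~\ref{Gr_prp}, these generally admit no point-like bounding chain with
the zero interior constraint. Their invariants therefore cannot be obtained from a
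construction in which the interior constraint is prescribed.

The construction runs as follows.
Each step in the inductive search for a bounding chain meets an even-degree
obstruction class~$o$ on~$Y$ and leaves a choice of an odd-degree class on~$Y$.
If $o\in I$, it can be canceled by adding a class on $X$ to the interior constraint;
this use of bulk deformations comes from \cite[Section~3.8]{FOOO}.
Inserting an odd-degree class $\eta$ of~$X$ at an interior point expresses
$\int_Yo\wedge\eta$ in terms of closed GW-invariants through~$[Y]$.
If $[Y]=0$, the class $o$ thus annihilates~$I$, while \ref{A} says that $I$ is its
own annihilator. The same identity shows that the choices lying in~$I$ do not affect
the count. The remaining choices are dual to the added interior classes.
We fix them by prescribing the derivatives of the superpotential in the directions
of these classes, which are pairings of the kind used in~\cite{Tuk}.
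The generating function for the invariants is then a critical value.

Our main results are Theorems~\ref{inv_thm} and~\ref{main_thm}.
They are the counterparts of Theorems~2.7 and~2.9 in~\cite{Chen}, with the homology
sphere assumption replaced by \ref{A} or~\ref{B}.
We work with differential forms and so do not recover the statements of~\cite{Chen}
over rings other than~$\R$. We also do not address WDVV-type relations.
The only analytic input is the list of properties in Section~\ref{oper_subs}.
These are established in~\cite{ST1} when the moduli spaces are regular, as is the
case for Grassmannians. For arbitrary $(X,\om,Y)$, with no positivity assumption,
our statements rest on the operations constructed in the preprint~\cite{HH}.

\section{Setup and main statements}
\label{main_sec}

\subsection{Notation and terminology}
\label{not_subs}

We denote by $\cA^{\ev}(M)$ and $\cA^{\od}(M)$ the spaces of real differential forms
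of even and odd degrees on a manifold~$M$ and use the same superscripts for
cohomology. Let
$$K=\Big\{z\in H^{\od}(Y):\ \int_Yy\wedge z=0\ \ \forall\,y\in I^{\ev}\Big\}.$$
Since $n$ is odd, $\dim K=\frac12\dim H^*(Y)-\dim I^{\ev}$.
If $[Y]=0$, then $I^{\od}\subset K$. Thus,
\begin{equation}\label{K_e}
K=I^{\od}\ \text{ in case \ref{A}},\qquad
K\subset H^1(Y)\ \text{ and }\ I^{\od}=H^{\od}(Y)\ \text{ in case \ref{B}}.
\end{equation}

Suppose $\io^*$ is onto in the degrees $0<p<n$.
If $[Y]\neq0$, then \ref{B} holds. If $[Y]=0$, then $H^p(Y)=0$ for $0<p<n$ by
Poincar\'e duality and \ref{A} holds.
If $n=3$ and $H_1(Y)\to H_1(X)$ is injective, then $\io^*$ is onto in degrees 0
and~1; again one of the two conditions holds.
Condition~\ref{A} is preserved by taking the product with an even-dimensional
Lagrangian for which $\io^*$ is onto, such as the diagonal in
$(M\times M,\om_M\oplus-\om_M)$.

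Let $\mu$ be the Maslov index of~$Y$ and $q_Y\!:H_2(X;\Z)\to H_2(X,Y;\Z)$ be the
natural homomorphism. We consider monomials $q^{\be}t^m$ in finitely many commuting
variables~$t$, with $\be\in H_2(X,Y;\Z)$ such that $\om(\be)>0$ or $\be=0$.
The \textsf{order} of $q^{\be}t^m$ is $\om(\be)+|m|$.
For a vector space~$V$, let $V_{\cR}$ be the space of series in these monomials with
coefficients in~$V$ and with finitely many terms of order below any given number.
Let $V_+\subset V_{\cR}$ consist of the series without a constant term.
For $V=\R$, we obtain a ring $\cR$ and an ideal~$\cR_+$.
We adjoin new variables as needed. The derivative of a series $f$ at $x$ in the
direction~$x'$ is the coefficient of a new variable $\ep$ in $f(x+\ep x')$.

By Gromov compactness, the areas of the nonconstant disks and spheres for a fixed
almost complex structure, or a path of them, are bounded below by some $\hbar>0$.
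We write $O(q)$ for a series of multilinear terms in the arguments at hand, each
multiplied by some $q^{\be}$ with $\om(\be)\ge\hbar$.
Changing an argument in order at least~$e$ changes such a series in order at least
$e+\hbar$. If $L\!:V\to V'$ is a linear isomorphism and $y\in V'_+$, an equation
\begin{equation}\label{fix_e}
Lx=y+O(q)
\end{equation}
thus has a unique solution $x\in V_+$, which is obtained by iteration.

\subsection{Disk and sphere operations}
\label{oper_subs}

Let $\M_{k,l}(\be)$ be the moduli space of stable $J$-holomorphic disks of
degree~$\be$ with $k$ cyclically ordered boundary marked points and $l$ interior
ones. The \textsf{regular setting} of~\cite{ST1} is the following.
These spaces, their analogues for spheres, and their analogues for the paths of
almost complex structures under consideration are smooth orbifolds with corners,
and the evaluation at the zeroth marked point is a submersion.
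For odd-degree forms $b_i$ on~$Y$ and forms $\ga_j$ on~$X$, one then sets
\begin{gather*}
\fq^{\be}_{k,l}(b_1,\ldots,b_k;\ga_1,\ldots,\ga_l)
=-\,\evb_{0*}\Big(\bigwedge_j\evi_j^*\ga_j\wedge\bigwedge_i\evb_i^*b_i\Big),\\
\fq^{\be}_{-1,l}(\ga_1,\ldots,\ga_l)=\int_{\M_{0,l}(\be)}\bigwedge_j\evi_j^*\ga_j\,,
\qquad
\fq^{B}_{\emptyset,l}(\ga_1,\ldots,\ga_l)
=(-1)^{\lr{w_2(\os),B}}\,\ev_{0*}\bigwedge_j\ev_j^*\ga_j\,.
\end{gather*}
The first operation uses $\M_{k+1,l}(\be)$ and the last uses the spheres of degree
$B\in H_2(X;\Z)$. In the unstable range, $\fq^0_{1,0}=d$ and the other operations
vanish.

A \textsf{pair} $(\ga,b)$ consists of a closed $\ga\in\cA^{\ev}(X)_+$ and any
$b\in\cA^{\od}(Y)_+$. For a pair, let
\begin{gather*}
\fm(\ga,b)=\sum_{\be,\,k,l\ge0}\frac{q^{\be}}{l!}\,
\fq^{\be}_{k,l}(b^{\otimes k};\ga^{\otimes l}),\qquad
\fs(\ga)=\sum_{B,\,l\ge0}\frac{q^{q_Y(B)}}{l!}\,\fq^B_{\emptyset,l}(\ga^{\otimes l}),\\
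W(\ga,b)=\sum_{\be,\,k,l\ge0}\frac{q^{\be}}{(k+1)\,l!}
\int_Y\fq^{\be}_{k,l}(b^{\otimes k};\ga^{\otimes l})\wedge b
-\sum_{\be,\,l\ge0}\frac{q^{\be}}{l!}\,\fq^{\be}_{-1,l}(\ga^{\otimes l}).
\end{gather*}
The series $W$ is the superpotential denoted by $\wh\Om$ in~\cite{ST2}.
For $\eta\in H^{\od}(X)$, let
$$\phi_{\eta}(\ga)=\sum_{B,\,l\ge0}(-1)^{\lr{w_2(\os),B}}\,\frac{q^{q_Y(B)}}{l!}\,
\big\langle\eta,[\ga]^{\otimes l},\PD[Y]\big\rangle_B^{\om}
=\int_Y\eta\wedge\ga+O(q).$$
The brackets are the closed genus~0 GW-invariants, and $\PD[Y]$ is defined by
$\int_Y\alpha=\int_X\alpha\wedge\PD[Y]$.

We use the following properties of these operations.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} The form $\fs(\ga)$ is closed, and
$$\fm=db-\ga|_Y+O(q),\qquad
W=\int_Y\Big(\frac12db-\ga\Big)\wedge b+O(q),\qquad
\fs=\frac12\ga\wedge\ga+O(q).$$

\item\label{Q2} The derivative of $W$ with respect to $b$ in a direction
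$b'\in\cA^{\od}(Y)$ is $\int_Y\fm(\ga,b)\wedge b'$.

\item\label{Q3} A path from $J_0$ to $J_1$ determines series $\wt\fm$ and $\wt\fs$
defined for the pairs $(\wt\ga,\wt b)$ on $[0,1]\times(X,Y)$.
They satisfy the statements about $\fm$ and $\fs$ in~\ref{Q1} and restrict to the
series for $J_0$ and $J_1$ at the two ends.
If $(\wt\ga,\wt b)$ restricts to $(\ga_0,b_0)$ and $(\ga_1,b_1)$, then
\begin{equation}\label{master_e}
W_{J_1}(\ga_1,b_1)-W_{J_0}(\ga_0,b_0)
=\int_{[0,1]\times Y}\Big(\frac12\,\wt\fm\wedge\wt\fm-\wt\fs\Big).
\end{equation}
Suppose the path is constant, $\wt\ga=\ga+d\tau\wedge\eta$, and
$\wt b=b+d\tau\wedge a$, with $\ga,\eta,b,a$ independent of $\tau\in[0,1]$.
Then $\wt\fm-\fm(\ga,b)$ is divisible by~$d\tau$ and
$\int_{[0,1]\times Y}\wt\fs=\phi_{\eta}(\ga)$.

\item\label{Q4} The operations $\fq^{\be}_{k,l}$, $\fq^{\be}_{-1,l}$, and
$\fq^B_{\emptyset,l}$ have degrees $2-k-2l-\mu(\be)$, $3-n-2l-\mu(\be)$, and
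$4-2l-\mu(q_Y(B))$, respectively.

\item\label{Q5} Let $\be\neq0$. Adding an element of $\cR_+$ to $\ga$ does not change
the degree~$\be$ summands in $\fm$, $W$, and~$\fs$.
Adding $t_0\ga_0$, where $\ga_0$ is a closed 2-form vanishing on~$Y$, multiplies them
by $e^{t_0\lr{\ga_0,\be}}$.
\end{enumerate}

In the regular setting, \ref{Q1}, \ref{Q2}, \ref{Q4}, and~\ref{Q5} are the energy
zero, cyclic symmetry, degree, fundamental class, and divisor properties of
\cite[Section~3]{ST1} and their standard analogues for spheres.
Property~\ref{Q3} is contained in \cite[Section~4]{ST1}.
The part of~\eqref{master_e} of degree~0 in $\wt b$ is the structure equation for
$\wt\fq_{-1,l}$, integrated over~$[0,1]$.
For the part of degree $k\ge1$, one wedges the $A_{\infty}$-relation having $k-1$
inputs~$\wt b$ with~$\wt b$, integrates, and moves the inner operation to the last
slot by cyclic symmetry.
All of these identities are multilinear in arbitrary forms on $X$ and~$Y$, and so
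they extend to coefficients in~$\cR$.

In \cite[Section~3]{HH}, operations with the same properties and relations, along
with pseudo-isotopies between them, are constructed for all $(X,\om,Y)$ and all
tame~$J$. In that setting, the symbol $J$ also stands for the auxiliary data of the
construction. From now on, $\cJ$ is a nonempty set of choices~$J$ satisfying
\ref{Q1}--\ref{Q5}, any two of which are joined by a path as in~\ref{Q3}.

\subsection{Bounding pairs}
\label{bnd_subs}

Suppose \ref{A} or~\ref{B} holds. Fix a graded subspace $U\subset H^{\ev}(X)$ which
$\io^*$ maps isomorphically onto~$I^{\ev}$.
Choose closed forms $\wh u$ representing the classes $u\in U$, linearly in~$u$ and
preserving the degrees.
In case~\ref{A}, fix a class $C\in H_{n+1}(X,Y)$ whose boundary is the fundamental
class of~$Y$ and represent it by a smooth chain. In case~\ref{B}, let $C=0$.

\begin{dfn}\label{pair_dfn}
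A pair $(\ga,b)$ is \textsf{bounding} if $\fm(\ga,b)=0$ and \textsf{classical} if
$db=\ga|_Y$. Two classical pairs are \textsf{cohomologous} if they differ by
$(d\eta,\eta|_Y+da)$ for some $\eta\in\cA^{\od}(X)_+$ and $a\in\cA^{\ev}(Y)_+$.
\end{dfn}

Given a classical pair $(\ga^{\circ},b^{\circ})$, we define a function on
$(U\oplus\cA^{\od}(Y))_+$ by
\begin{equation}\label{F_e}
F(u,b)=W(\ga^{\circ}+\wh u,b)+\int_C\fs(\ga^{\circ}+\wh u)-\xi(u),\qquad
\xi(u)=\int_C\wh u\wedge\ga^{\circ}-\int_Y\wh u\wedge b^{\circ}.
\end{equation}
The middle term is the familiar sphere correction; see \cite{Fuk11,ST3}.
By~\ref{Q2}, $\prt_bF=0$ at $(u,b)$ if and only if $(\ga^{\circ}+\wh u,b)$ is
bounding.

\begin{dfn}\label{corr_dfn}
A \textsf{correction} of $(\ga^{\circ},b^{\circ})$ is an element
$(u,b)\in(U\oplus\cA^{\od}(Y))_+$ at which $\prt_bF=0$ and, in case~\ref{A}, also
$\prt_uF=0$.
\end{dfn}

\begin{prp}\label{exist_prp}
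If \ref{A} or~\ref{B} holds, every classical pair has a correction.
\end{prp}

\begin{prp}\label{value_prp}
If \ref{A} or~\ref{B} holds, $F$ takes the same value
$\Om(\ga^{\circ},b^{\circ})\in\cR$ on all corrections of a classical pair
$(\ga^{\circ},b^{\circ})$.
\end{prp}

\subsection{Open Gromov-Witten invariants and their properties}
\label{OGW_subs}

Let $z_1,\ldots,z_k\in H^{\od}(Y)$ and $\ga_1,\ldots,\ga_l\in H^{\ev}(X,Y)$.
We represent these classes by closed forms, denoted in the same way, with
$\ga_i|_Y=0$. Then
\begin{equation}\label{std_e}
\ga^{\circ}=t_1\ga_1+\ldots+t_l\ga_l,\qquad b^{\circ}=s_1z_1+\ldots+s_kz_k
\end{equation}
is a classical pair in the variables $t_i$ and~$s_j$. We define
\begin{equation}\label{OGW_e}
\lr{z_1,\ldots,z_k;\ga_1,\ldots,\ga_l}_{\be}^{\om,\os}
=\text{the coefficient of }q^{\be}s_1\cdots s_k\,t_1\cdots t_l
\text{ in }\Om(\ga^{\circ},b^{\circ}).
\end{equation}
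In case~\ref{B}, we always assume that
\begin{equation}\label{adm_e}
k>0\qquad\text{or}\qquad\be\notin\mathrm{Im}\,q_Y\,.
\end{equation}
The same restriction is imposed in \cite{ST2,Chen}. None is needed in case~\ref{A}.
We denote by $z_{\pt}\in H^n(Y)$ the class with integral~1.

\begin{thm}\label{inv_thm}
Suppose $n\ge3$ is odd and \ref{A} or~\ref{B} holds.
\begin{enumerate}[label=(\arabic*)]
\item\label{inv_it} The numbers~\eqref{OGW_e} do not depend on $J\in\cJ$, on the
correction, or on the representatives of the classes $z_j$, $\ga_i$, $u\in U$,
and~$C$. They define functionals
$$\lr{\,\cdot\,;\,\cdot\,}_{\be}^{\om,\os}\!:
H^{\od}(Y)^{\otimes k}\otimes H^{\ev}(X,Y)^{\otimes l}\longrightarrow\R$$
which are symmetric in each of the two groups of inputs.
\item\label{comp_it} If $Y$ is a real homology sphere and \eqref{adm_e} holds, then
$\lr{z_{\pt}^{\otimes k};\ga_1,\ldots,\ga_l}_{\be}^{\om,\os}$ is the invariant
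$\mathrm{OGW}_{\be,k}(\ga_1,\ldots,\ga_l)$ of~\cite{ST2}.
\end{enumerate}
\end{thm}

The topological choices $U$ and $C$ are part of the definition.
The class $C$ already enters the enhanced invariants of~\cite{ST3}, and $U$ is
unique if $I^{\ev}=H^0(Y)$.
Below we abbreviate the two lists of inputs by $\mathbf z$ and~$\boldsymbol\ga$ and
drop the superscripts. We denote by $\delta\!:H^{\od}(Y)\to H^{\ev}(X,Y)$ the
connecting homomorphism.

\begin{thm}\label{main_thm}
Under the assumptions of Theorem~\ref{inv_thm}, the following hold.
\begin{enumerate}[label=(OGW\arabic*),leftmargin=*]
\item\label{dim_it} For homogeneous inputs, $\lr{\mathbf z;\boldsymbol\ga}_{\be}=0$
unless
$$\mu(\be)+n-3=\sum_{j=1}^k(\deg z_j-1)+\sum_{i=1}^l(\deg\ga_i-2).$$
\item\label{zero_it} If $(k,l)\neq(0,2)$, then $\lr{\mathbf z;\boldsymbol\ga}_0=0$.
In case~\ref{A}, $\lr{\,;\ga_1,\ga_2}_0=\int_C\ga_1\wedge\ga_2$.
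\item\label{div_it} If $\ga_0\in H^2(X,Y)$ and $\be\neq0$, then
$\lr{\mathbf z;\ga_0,\boldsymbol\ga}_{\be}
=\lr{\ga_0,\be}\,\lr{\mathbf z;\boldsymbol\ga}_{\be}$.
\item\label{grad_it} If $(u,b)$ is a correction of~\eqref{std_e} and
$z\in H^{\od}(Y)$, then $\lr{z,\mathbf z;\boldsymbol\ga}_{\be}$ is the coefficient
of $q^{\be}s_1\cdots s_k\,t_1\cdots t_l$ in $\int_Yu\wedge z$.
\item\label{wall_it} In case~\ref{A},
$\lr{z,\mathbf z;\boldsymbol\ga}_{\be}=-\lr{\mathbf z;\delta z,\boldsymbol\ga}_{\be}$.
In particular, this number vanishes if $z\in I$.
\item\label{one_it} In case~\ref{B}, the class $u$ in~\ref{grad_it} is the unique
solution in $U_+$ of
\begin{equation}\label{closed_e}
\phi_{\eta}(\ga^{\circ}+\wh u)=0\qquad\forall\,\eta\in H^{\od}(X).
\end{equation}
Thus, the invariants with $k=1$ are determined by the closed GW-invariants of~$X$.
\item\label{two_it} In case~\ref{B}, $\lr{\mathbf z;\boldsymbol\ga}_{\be}=0$ if
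$k\ge2$.
\end{enumerate}
\end{thm}

For a homology sphere, $u$ is a scalar. Property~\ref{grad_it} is then the analogue
of the agreement of the two disk counts in \cite[Theorem~2.7(2)]{Chen}.
The last three properties extend the wall-crossing and vanishing statements
of~\cite{ST3} and \cite[Theorem~2.9]{Chen}.
The system~\eqref{closed_e} is overdetermined whenever $\io^*$ has a kernel in odd
degrees, and so its solvability is a relation among closed GW-invariants.

\subsection{Real Grassmannians}
\label{Gr_subs}

Let $r$ be odd and $N$ be even, with $3\le r\le N-3$.
The Lagrangian $Y=\Gr_r(\R^N)$ in $X=\Gr_r(\C^N)$, with the standard K\"ahler
structure, belongs to the regular setting by \cite[Example~1.5]{ST1}.
For a line $\ell$ contained in a hyperplane $H\subset\R^N$, let
$$Z=\{V\in Y:\ \ell\subset V\subset H\}\cong\Gr_{r-1}(\R^{N-2}).$$
This is an orientable submanifold of codimension $N-1$.
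We denote its Poincar\'e dual by~$z_Z$.

\begin{prp}\label{Gr_prp}
The Lagrangian $Y$ admits a relative OSpin-structure and satisfies~\ref{A}.
The halves of the real lines in $X$ represent a single class~$\be$, and
$$\lr{z_{\pt},z_Z;\,}_{\be}=\pm2.$$
There is no $b\in\cA^{\od}(Y)_+$ such that $\int_Yb=s$ and $\fm(0,b)\in\cR\cdot1$.
\end{prp}

\section{Proofs of Propositions~\ref{exist_prp} and~\ref{value_prp}
and Theorem~\ref{inv_thm}}
\label{pf_sec}

We locate the obstruction classes and parametrize the bounding pairs in
Section~\ref{exist_subs}. In Section~\ref{isot_subs}, we show that the auxiliary
choices affect the function~$F$ essentially by a change of variables.

\subsection{Existence of corrections}
\label{exist_subs}

Let $Z_I\subset\cA^{\ev}(Y)$ and $Z_K\subset\cA^{\od}(Y)$ be the spaces of closed
forms with classes in $I^{\ev}$ and~$K$, respectively.

\begin{lmm}\label{obs_lmm}
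Suppose \ref{A} or~\ref{B} holds and $(\ga,b)$ is a pair.
\begin{enumerate}[label=(\arabic*)]
\item\label{obs1} If $\fm(\ga,b)=0$, then $\phi_{\eta}(\ga)=0$ for all
$\eta\in H^{\od}(X)$.
\item\label{obs2} If $\fm(\ga,b)\neq0$ and $o$ is the coefficient of a monomial of
the lowest order in $\fm(\ga,b)$, then $o\in Z_I$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $a\in\cA^{\ev}(Y)$ and let $\eta\in\cA^{\od}(X)$ be closed.
We apply~\ref{Q3} to the constant path and to
$$\wt\ga=\ga+\ep\,d\tau\wedge\eta,\qquad\wt b=b+\ep\,d\tau\wedge a.$$
Modulo $\ep^2$, we have $\wt\fm=\fm(\ga,b)-\ep\,d\tau\wedge V_{\tau}$ with
$V_{\tau}=da+\eta|_Y+O(q)$. The left-hand side of~\eqref{master_e} vanishes.
With $V=\int_0^1V_{\tau}\,d\tau$, the coefficient of~$\ep$ in~\eqref{master_e} gives
\begin{equation}\label{noether_e}
\int_Y\fm(\ga,b)\wedge V=-\phi_{\eta}(\ga),\qquad V=da+\eta|_Y+O(q).
\end{equation}
This implies~\ref{obs1}.

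Suppose $\phi_{\eta}(\ga)=0$. The coefficient in~\eqref{noether_e} of the monomial
chosen in~\ref{obs2} then gives
$$\int_Yo\wedge(da+\eta|_Y)=0.$$
Taking $\eta=0$ and $a$ arbitrary, we find that $o$ is closed.
Since $I^{\ev}$ is the annihilator of~$K$, it remains to show that every class in
$K$ is the restriction of some $\eta$ with $\phi_{\eta}(\ga)=0$.

In case~\ref{A}, this follows from $K=I^{\od}$ and $[Y]=0$.
In case~\ref{B}, every class in $K$ is $\io^*\eta$ for some $\eta\in H^1(X)$
by~\eqref{K_e}. A closed GW-invariant with $B\neq0$ and an insertion from $H^1(X)$
vanishes, because the fibers of the morphism forgetting this marked point are
two-dimensional. Thus, $\phi_{\eta}(\ga)=\int_Y\eta\wedge\ga$.
This vanishes because $\io^*\eta\in K$ and $[\ga|_Y]\in I^{\ev}_+$.
\end{proof}

Fix a classical pair $(\ga^{\circ},b^{\circ})$. By~\ref{Q1} and Stokes' theorem,
\begin{equation}\label{Fcl_e}\begin{split}
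F(u,b^{\circ}+c)={}&\frac12\int_C\ga^{\circ}\wedge\ga^{\circ}
-\frac12\int_Y\ga^{\circ}\wedge b^{\circ}\\
&+\frac12\int_Ydc\wedge c-\int_Y\wh u\wedge c+\frac12\int_C\wh u\wedge\wh u+O(q).
\end{split}\end{equation}
The terms linear in $c$ cancel because $db^{\circ}=\ga^{\circ}|_Y$, and those linear
in~$u$ cancel by the choice of~$\xi$. Let
$$\cB=\big\{(u,b)\in(U\oplus\cA^{\od}(Y))_+:\ \fm(\ga^{\circ}+\wh u,b)=0\big\}.$$
Choose linear projections
$$\pi_K\!:\cA^{\od}(Y)\longrightarrow Z_K\qquad\text{and}\qquad
\pi_I\!:\cA^{\ev}(Y)\longrightarrow Z_I\,.$$

\begin{lmm}\label{param_lmm}
If \ref{A} or~\ref{B} holds, the map
$$\cB\longrightarrow(Z_K\oplus U^*)_+,\qquad
(u,b)\longmapsto\big(\pi_K(b-b^{\circ}),\,\prt_uF(u,b)\big),$$
is a bijection. For every $(z,\la)$ in its target, each coefficient of the preimage
of $\si(z,\la)$ is a polynomial in $\si\in\R$.
\end{lmm}

\begin{proof}
Define $L\!:U\oplus\ker\pi_K\to Z_I\oplus U^*$ by
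$$L(u,c)=\Big(dc-\wh u|_Y,\ \
u'\longmapsto\int_C\wh u'\wedge\wh u-\int_Y\wh u'\wedge c\Big).$$
We first check that $L$ is an isomorphism.
The equation $dc-\wh u|_Y=\alpha$ with $\alpha\in Z_I$ forces $\io^*u=-[\alpha]$
and so determines~$u$. It can then be solved for $c\in\cA^{\od}(Y)$, uniquely up to a
closed form. By Poincar\'e duality, pairing with $U$ maps the closed odd-degree forms
onto~$U^*$, with kernel~$Z_K$. The second component of $L$ can thus be prescribed
arbitrarily, and this determines $c$ modulo~$Z_K$.

Given $(z,\la)$, we look for $u\in U_+$ and $b=b^{\circ}+z+c$, with
$c\in(\ker\pi_K)_+$, such that
\begin{equation}\label{proj_e}
\pi_I\,\fm(\ga^{\circ}+\wh u,b)=0,\qquad\prt_uF(u,b)=\la.
\end{equation}
The form $z$ is closed and pairs trivially with~$U$.
By~\ref{Q1} and~\eqref{Fcl_e}, the system~\eqref{proj_e} thus reads
$$L(u,c)=(0,\la)+O(q).$$
By~\eqref{fix_e}, it has a unique solution.
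If $\fm$ were nonzero at this solution, it would have a nonzero coefficient lying in
$Z_I$ by Lemma~\ref{obs_lmm}\ref{obs2} and in $\ker\pi_I$ by~\eqref{proj_e}.
This is impossible, and so $(u,b)\in\cB$.
Every preimage of $(z,\la)$ solves~\eqref{proj_e}, which establishes the bijectivity.
The last claim holds because the terms of order below any given number are
determined by finitely many steps of the iteration.
\end{proof}

\begin{lmm}\label{closed_lmm}
Suppose \ref{B} holds and $(\ga^{\circ},b^{\circ})$ is as in~\eqref{std_e}, or is any
classical pair. All elements of $\cB$ have the same component~$u$, which is the
unique solution of~\eqref{closed_e}.
For the pair~\eqref{std_e}, $u$ depends only on the classes~$\ga_i$ and involves only
monomials in the variables $t_i$ and in $q^{\be}$ with $\be\in\mathrm{Im}\,q_Y$.
\end{lmm}

\begin{proof}
By Lemma~\ref{obs_lmm}\ref{obs1}, the component $u$ of an element of $\cB$
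solves~\eqref{closed_e}. By~\eqref{K_e}, there are classes $\eta_j\in H^{\od}(X)$ such
that the functionals $u\mapsto\int_Y\eta_j\wedge u$ form a basis for~$U^*$.
Since $\ga^{\circ}|_Y$ is exact, the equations~\eqref{closed_e} with $\eta=\eta_j$ read
$$\int_Y\eta_j\wedge u+O(q)=0.$$
By~\eqref{fix_e}, they have a unique solution. The iteration producing it involves
only $[\ga^{\circ}]$ and the closed GW-invariants of~$X$.
\end{proof}

\begin{proof}[\textbf{Proof of Propositions~\ref{exist_prp} and~\ref{value_prp}}]
The preimage $(u_0,b_0)$ of $(0,0)$ in Lemma~\ref{param_lmm} is a correction.
Let $(u_1,b_1)$ be any correction and $(z,\la)$ be its image.
Denote by $(u_{\si},b_{\si})\in\cB$ the preimage of $\si(z,\la)$.
Since $\prt_bF$ vanishes on~$\cB$, the chain rule gives
$$\frac{d}{d\si}F(u_{\si},b_{\si})=\si\,\la\Big(\frac{du_{\si}}{d\si}\Big).$$
In case~\ref{A}, $\la=0$ by the definition of a correction.
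In case~\ref{B}, $u_{\si}$ is constant by Lemma~\ref{closed_lmm}.
Thus, $F(u_1,b_1)=F(u_0,b_0)$ in both cases.
\end{proof}

\subsection{Pseudo-isotopies and invariance}
\label{isot_subs}

The next lemma is a form of Fukaya's observation~\cite{Fuk10} that a pseudo-isotopy
can be integrated to an isomorphism. It does not require $b$ to be a bounding chain.

\begin{lmm}\label{transp_lmm}
Fix a path from $J_0$ to~$J_1$ and a closed $\wt\ga\in\cA^{\ev}([0,1]\times X)_+$
restricting to $\ga_0$ and~$\ga_1$.
There is a bijection $\Phi$ of $\cA^{\od}(Y)_+$ such that
$$W_{J_1}\big(\ga_1,\Phi(b)\big)=W_{J_0}(\ga_0,b)-\int_{[0,1]\times Y}\wt\fs(\wt\ga)
\qquad\forall\,b\in\cA^{\od}(Y)_+\,.$$
Its construction commutes with setting a variable equal to zero.
\end{lmm}

\begin{proof}
Write $\wt\ga=\ga_{\tau}+d\tau\wedge\eta_{\tau}$.
We consider the forms $\wt b=(b_{\tau})_{\tau\in[0,1]}$ without a $d\tau$-component
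such that $\wt\fm(\wt\ga,\wt b)$ has no $d\tau$-component either.
By~\ref{Q3}, this condition is an equation
$$\prt_{\tau}b_{\tau}=\eta_{\tau}|_Y+O(q).$$
Integrating it from $\tau=0$ or from $\tau=1$ brings it to the form~\eqref{fix_e}.
It thus has a unique solution with any prescribed~$b_0$ and a unique solution with
any prescribed~$b_1$. Let $\Phi(b_0)=b_1$.
Since $\wt\fm\wedge\wt\fm$ has no $d\tau$-component, its integral over
$[0,1]\times Y$ vanishes. The identity now follows from~\eqref{master_e}, and the
last claim from the uniqueness.
\end{proof}

\begin{lmm}\label{indep_lmm}
In case~\ref{A}, $\Om(\ga^{\circ},b^{\circ})$ does not depend on $J\in\cJ$ or on the
representatives of $u\in U$ and~$C$. It takes the same value on cohomologous
classical pairs.

In case~\ref{B}, the coefficients of $\Om$ for the pair~\eqref{std_e} which
satisfy~\eqref{adm_e} do not depend on $J\in\cJ$ or on the representatives of $z_j$,
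$\ga_i$, and $u\in U$.
\end{lmm}

\begin{proof}
The forms integrated over $C$ in~\eqref{F_e} are closed, and every $(n+1)$-form
vanishes on~$Y$. Thus, $F$ depends only on the class of~$C$.
Let $F_0$ and $F_1$ be the functions~\eqref{F_e} for two sets of the remaining
choices. Write
$$\ga_1^{\circ}-\ga_0^{\circ}=d\eta,\qquad b_1^{\circ}-b_0^{\circ}=\eta|_Y+da,\qquad
\wh u_1-\wh u_0=d\zeta(u),$$
with $\zeta$ linear in~$u$.
In case~\ref{B}, we take $\eta$ to be linear in the variables~$t_i$ and to vanish
on~$Y$.

The two functionals $\xi$ agree. In case~\ref{A}, this follows from
$$\int_C\wh u\wedge d\eta=\int_Y\wh u\wedge(\eta+da),\qquad
\int_Cd\zeta\wedge\ga^{\circ}=\int_Y\zeta\wedge db^{\circ}=\int_Yd\zeta\wedge b^{\circ}.$$
In case~\ref{B}, it holds because $\xi(u)=-\int_Y\wh u\wedge b^{\circ}$ and both forms
are closed.

For $u\in U_+$, let $\Phi_u$ be the bijection of Lemma~\ref{transp_lmm} for
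$$\wt\ga_u=\ga_0^{\circ}+\wh u_0+d\big(\tau\eta+\tau\zeta(u)\big).$$
Since $\wt\fs$ is closed, Stokes' theorem on $[0,1]\times C$ gives
$$\int_C\fs_{J_1}(\ga_1^{\circ}+\wh u_1)-\int_C\fs_{J_0}(\ga_0^{\circ}+\wh u_0)
=\int_{[0,1]\times Y}\wt\fs(\wt\ga_u)$$
in case~\ref{A}. It follows that
\begin{equation}\label{change_e}
F_1\big(u,\Phi_u(b)\big)-F_0(u,b)=
\begin{cases}0,&\text{in case \ref{A}};\\
-\int_{[0,1]\times Y}\wt\fs(\wt\ga_u),&\text{in case \ref{B}}.\end{cases}
\end{equation}

Let $x=(u,b)$ be a correction for $F_0$ and $\Psi(u,b)=(u,\Phi_u(b))$.
We show that $\Psi(x)$ is a correction for~$F_1$.
Take $y\in U\oplus\cA^{\od}(Y)$, with zero $U$-component in case~\ref{B}.
The map $\Psi$ remains a bijection after a variable $\ep$ is adjoined, and it commutes
with setting $\ep=0$. Thus,
$$\Psi(x)+\ep y=\Psi(x+\ep y')$$
for some series~$y'$, which has zero $U$-component in case~\ref{B}.
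Since $x$ is a correction, $F_0(x+\ep y')-F_0(x)$ is divisible by~$\ep^2$.
By~\eqref{change_e}, so is $F_1(\Psi(x)+\ep y)-F_1(\Psi(x))$, as required.

By Proposition~\ref{value_prp}, the two values of $\Om$ therefore differ by the
right-hand side of~\eqref{change_e}. This completes the proof in case~\ref{A}.
In case~\ref{B}, Lemma~\ref{closed_lmm} shows that this difference involves neither
the variables $s_j$ nor $q^{\be}$ with $\be\notin\mathrm{Im}\,q_Y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{inv_thm}}]
The independence claims in~\ref{inv_it} follow from Proposition~\ref{value_prp} and
Lemma~\ref{indep_lmm}.
A linear substitution of the variables $t_i$, or of the variables~$s_j$, carries a
correction of a classical pair to a correction of the substituted pair.
It thus commutes with~$\Om$. Permuting the variables gives the symmetry.
Substituting $(t',t'')=(a't,a''t)$ in a pair containing $t'\ga'+t''\ga''$ and taking
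the coefficient of~$t$ gives the linearity in an interior input.
The boundary inputs are treated in the same way.

Suppose $Y$ is a homology sphere, so that $U=H^0(X)$. Let $\ga^{\circ}$ be as
in~\eqref{std_e} and $b^{\circ}=sz_{\pt}$.
By~\ref{Q1} and~\ref{Q5}, for every $u\in\cR_+$ we have
\begin{gather*}
\fm(\ga^{\circ}+u,b)=\fm(\ga^{\circ},b)-u\cdot1,\\
F(u,b)=W(\ga^{\circ},b)+\int_C\fs(\ga^{\circ})-u\Big(\int_Yb-s\Big).
\end{gather*}
The invariants of~\cite{ST2} are the coefficients of $W(\ga^{\circ},b)$
satisfying~\eqref{adm_e}, where $b$ is a point-like bounding chain.
The latter means that $\fm(\ga^{\circ},b)=c\cdot1$ for some $c\in\cR_+$ and
$\int_Yb=s$. By the two identities above, $(c,b)$ is then a correction and
$$\Om=W(\ga^{\circ},b)+\int_C\fs(\ga^{\circ}).$$
The last term has no coefficients satisfying~\eqref{adm_e}.
This establishes~\ref{comp_it}.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}
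\label{mainpf_sec}

Throughout this section, $(\ga^{\circ},b^{\circ})$ is the pair~\eqref{std_e}.

\begin{proof}[\textbf{Proof of~\ref{dim_it}}]
Assign the degrees $\mu(\be)$, $2-\deg\ga_i$, and $1-\deg z_j$ to $q^{\be}$, $t_i$,
and~$s_j$, respectively. With homogeneous representatives, $\ga^{\circ}$ and
$b^{\circ}$ then have total degrees 2 and~1.
For $\rho>0$, let $\theta$ multiply the terms of total degree~$p$ by~$\rho^p$.
By~\ref{Q4},
$$F\big(\rho^{-2}\theta u,\rho^{-1}\theta b\big)=\rho^{n-3}\,\theta F(u,b).$$
This rescaling thus carries corrections to corrections.
By Proposition~\ref{value_prp}, $\Om=\rho^{n-3}\theta\Om$ for all~$\rho$, and so
$\Om$ is homogeneous of degree $3-n$.
\end{proof}

\begin{proof}[\textbf{Proof of~\ref{zero_it}}]
The preimage $(u,b^{\circ}+c)$ of $(0,0)$ in Lemma~\ref{param_lmm} satisfies
$(u,c)=O(q)$. Since $\ga^{\circ}|_Y=0$, \eqref{Fcl_e} gives
$\Om=\frac12\int_C\ga^{\circ}\wedge\ga^{\circ}+O(q)$.
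\end{proof}

\begin{proof}[\textbf{Proof of~\ref{div_it}}]
Let $F'$ and $\Om'$ correspond to the classical pair
$(\ga^{\circ}+t_0\ga_0,b^{\circ})$. Denote by $\varrho$ the ring automorphism which
fixes the variables and takes $q^{\be}$ to $e^{t_0\lr{\ga_0,\be}}q^{\be}$.
By~\ref{Q1} and~\ref{Q5},
$$F'(\varrho u,\varrho b)=\varrho F(u,b)
+\int_C\Big(t_0\,\ga_0\wedge\ga^{\circ}+\frac{t_0^2}2\,\ga_0\wedge\ga_0\Big);$$
the term $t_0\int_C\ga_0\wedge\varrho\wh u$ arising from $\fs$ cancels the change
in~$\xi$. The last integral does not depend on $(u,b)$, and so $\varrho$ carries
corrections to corrections. Thus, $\Om'-\varrho\Om$ has only terms with $\be=0$.
We now take the coefficient of $q^{\be}t_0\,s_1\cdots s_k\,t_1\cdots t_l$.
\end{proof}

\begin{proof}[\textbf{Proof of~\ref{grad_it}, \ref{one_it}, and~\ref{two_it}}]
Let $(u',b')$ be a correction of $(\ga^{\circ},b^{\circ}+s_0z)$ which reduces to
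$(u,b)$ at $s_0=0$. It exists by Lemma~\ref{param_lmm}, applied to the image
of~$(u,b)$. The function $F$ depends on $s_0$ explicitly only through the term
$s_0\int_Y\wh u\wedge z$ of~$-\xi$. The chain rule gives
$$\frac{\prt\Om}{\prt s_0}=\prt_uF\Big(\frac{\prt u'}{\prt s_0}\Big)
+\prt_bF\Big(\frac{\prt b'}{\prt s_0}\Big)+\int_Yu'\wedge z.$$
The second term vanishes. So does the first, by definition in case~\ref{A} and by
Lemma~\ref{closed_lmm} in case~\ref{B}. Setting $s_0=0$, we obtain~\ref{grad_it}.
Property~\ref{one_it} now follows from Lemma~\ref{closed_lmm}.
By the same lemma, $u$ does not involve the variables~$s_j$ in case~\ref{B},
which implies~\ref{two_it}.
\end{proof}

\begin{proof}[\textbf{Proof of~\ref{wall_it}}]
Extend a closed representative of $z$ to a form $\eta$ on~$X$.
Then $d\eta$ vanishes on $Y$ and represents~$\delta z$. The classical pairs
$$(\ga^{\circ},\,b^{\circ}+s_0z)\qquad\text{and}\qquad
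(\ga^{\circ}-s_0\,d\eta,\,b^{\circ})$$
differ by $(d(s_0\eta),s_0\eta|_Y)$. By Lemma~\ref{indep_lmm}, they have the same
value of~$\Om$. The last claim holds because $\delta$ vanishes on~$I$.
\end{proof}

\section{Proof of Proposition~\ref{Gr_prp}}
\label{Grpf_sec}

Let $S$ be the tautological bundle over~$Y$. Since
$TY\oplus(S\otimes S)\cong S^{\oplus N}$ and $w(S\otimes S)=w(\Lambda^2S)^2$,
the parities of $r$ and $N$ give
$$w_1(TY)=0,\qquad w_2(TY)=\binom N2w_1(S)^2.$$
The class $w_1(S)^2$ is the mod~2 reduction of $c_1(S\otimes\C)$, which is restricted
from~$X$. Thus, $Y$ admits a relative OSpin-structure.

Since $H^{\od}(X)=0$, we have $[Y]=0$.
The ring $H^*(Y)$ is the tensor product of the subring generated by the Pontryagin
classes of~$S$ and an exterior algebra on one generator of degree $N-1$;
see~\cite{Sad}. Up to sign, these Pontryagin classes are restrictions of Chern classes
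from~$X$. Thus, $I=H^{\ev}(Y)$ and \ref{A} holds.

A holomorphic disk in $(X,Y)$ doubles to a real rational curve.
The disks of the smallest area $\hbar$ are therefore the halves of the real lines
$\{V\!:A\subset V\subset A'\}$, where $A\subset A'$ are real subspaces of dimensions
$r-1$ and $r+1$. A half-line through $V_0\in Y$ is determined by the unit tangent
vector $v$ of its oriented boundary at~$V_0$. This vector is a rank~1 element of
$\mathrm{Hom}(V_0,V_0^{\perp})$ and so ranges over the connected manifold
$$\Sigma=\big(S^{r-1}\times S^{N-r-1}\big)/\pm1.$$
Thus, all half-lines represent the same class~$\be$. Its Maslov index is~$N$.

Take $\ga^{\circ}=0$ and $b^{\circ}=s_1z_{\pt}+s_2z_Z$. The preimage
$(u,b^{\circ}+c)$ of $(0,0)$ in Lemma~\ref{param_lmm} satisfies $(u,c)=O(q)$.
By~\eqref{Fcl_e}, $\Om$ agrees with $F(0,b^{\circ})$ up to terms of area at
least~$2\hbar$. Along with~\ref{Q2}, this gives
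\begin{equation}\label{two_e}
\lr{z_{\pt},z_Z;\,}_{\be}=\int_Y\fq^{\be}_{1,0}(z_{\pt})\wedge z_Z
=\pm\int_{\M_{2,0}(\be)}\evb_0^*z_{\pt}\wedge\evb_1^*z_Z
\end{equation}
for any representatives of the two classes.
The two marked points have the same image along the boundary of $\M_{2,0}(\be)$.
We choose representatives supported near a generic point $V_0\notin Z$ and near~$Z$.
The last integral is then, up to sign, the intersection number with~$Z$ of
$$\evb_1\!:\Sigma\times(0,\pi)\longrightarrow Y,$$
where $\vartheta\in(0,\pi)$ is the position of the second marked point on the boundary
circle. This map is transverse to $Z$ for a generic~$V_0$, by homogeneity and Sard's
theorem.

A point $V\in Z$ lies on a line through $V_0$ if and only if $\dim(V\cap V_0)=r-1$.
The only such point is $V=(V_0\cap H)\oplus\ell$, and the line is unique.
Its two halves give two intersection points. They are interchanged by the involution
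$$(v,\vartheta)\longmapsto(-v,\pi-\vartheta),$$
which preserves~$\evb_1$. The map $v\mapsto-v$ is induced by the antipodal map
of~$S^{r-1}$ and so has sign $(-1)^r=-1$.
The involution thus preserves the orientation of the connected manifold
$\Sigma\times(0,\pi)$. The two intersection points therefore have the same sign,
and the number~\eqref{two_e} is~$\pm2$.

Finally, suppose $b\in\cA^{\od}(Y)_+$ and $\int_Yb=s$.
Let $b'$ and $b''$ be the coefficients of $s$ and $q^{\be}s$ in~$b$.
Since $\om(\be)=\hbar$, the coefficient of $q^{\be}s$ in $\fm(0,b)$ is
$$db''+\fq^{\be}_{1,0}(b').$$
By~\ref{Q4}, only the degree~$n$ part of $b'$ contributes to the pairing of this form
with~$z_Z$. This part represents~$z_{\pt}$, and so the pairing is $\pm2$
by~\eqref{two_e}. Since $\deg z_Z<n$, the constant functions pair trivially
with~$z_Z$. Thus, $\fm(0,b)\notin\cR\cdot1$. \qed

\begin{rmk}\label{sharp_rmk}
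The rank condition in~\ref{A} cannot simply be dropped.
Let $Y$ be the product of the equators in a product of three round spheres of the
same area. Then $[Y]=0$ and $U=H^0(X)$. As in the proof of
Theorem~\ref{inv_thm}\ref{comp_it}, a correction of $(0,sz_{\pt})$ would provide $b$
with $\int_Yb=s$ and $\fm(0,b)\in\cR\cdot1$.
If $\be$ is the class of a hemisphere in one factor, exactly one disk of degree~$\be$
passes through each point of~$Y$. Thus, $\fq^{\be}_{1,0}(z_{\pt})$ pairs with
$z\in H^1(Y)$ to $\pm\lr{z,\prt\be}$, which is nonzero for some~$z$.
The argument in the last paragraph above then shows that no such $b$ exists.
\end{rmk}

\end{document}
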